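\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\us}{\underline{s}}
\newcommand{\ut}{\underline{t}}
\newcommand{\bM}{\boldsymbol M}
\newcommand{\bT}{\boldsymbol T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\inp}[2]{\langle{#1},\,{#2}\rangle}

\begin{document}
\title[Dilations of homogeneous tuples]{Boundary dilations of homogeneous tuples of multiplication operators on bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be an irreducible bounded symmetric domain of dimension $d$ and rank $r$, and let $\bM^{(\nu)}$ be the multiplication tuple on the analytically continued weighted Bergman space with parameter $\nu$. We prove that $\bM^{(\nu)}$ satisfies von Neumann's inequality with some constant if and only if it has a normal boundary dilation, and that this happens exactly when $\nu\geq d/r$. This settles a question of Bagchi and Misra from 1996. On the matrix balls we go further. A $\mathbb K$-homogeneous tuple with a scalar kernel has a dilation if and only if its operator matrix is a contraction. It is similar to a tuple with a dilation if and only if it is polynomially bounded. Finally, among all vector valued unitary highest weight modules of $SU(p,q)$, we find those whose multiplication tuple has a dilation, and those for which the dilation can be replaced by a normal extension.
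\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb C^d$ be an irreducible bounded symmetric domain of rank $r$, realized as a convex circular domain. Write $\mathbb K$ for the identity component of its group of linear automorphisms, and $S$ for its Shilov boundary, which is a single $\mathbb K$-orbit. A commuting tuple $\bT=(T_1,\ldots,T_d)$ is \emph{$\mathbb K$-homogeneous} if it is unitarily equivalent to $k\cdot\bT$ for each $k\in\mathbb K$. The class $\mathcal A\mathbb K(\Omega)$ of \cite{GKP} consists, up to unitary equivalence, of the tuples $\bM$ of multiplication by the coordinate functions on spaces with a scalar $\mathbb K$-invariant kernel. The classes $\mathcal A_n\mathbb K(\Omega)$ of \cite{GKMP} are modelled in the same way on quasi-invariant kernels with values in the $n\times n$ matrices. Those papers study boundedness and equivalence of such tuples. We study their functional calculus.

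\begin{defn}
A commuting tuple $\bT$ has $\overline\Omega$ as a \emph{$C$-spectral set} if
\[
\|\phi(\bT)\|\leq C\|\phi\|_\infty,\qquad \|\phi\|_\infty:=\sup_{z\in\Omega}\|\phi(z)\|,
\]
for all polynomials $\phi$. It is \emph{polynomially bounded} if this holds for some $C$. We add the word \emph{complete} if matrix valued polynomials are allowed. A \emph{boundary dilation} of $\bT$ is a commuting normal tuple $\boldsymbol N$ with spectrum in $S$, together with an isometry $W$, such that $\phi(\bT)=W^*\phi(\boldsymbol N)W$ for all polynomials $\phi$.
\end{defn}

By Arveson's theorem \cite{Ar}, a boundary dilation exists if and only if $\overline\Omega$ is a complete $1$-spectral set. On the disc this is so for every contraction. Even there, a polynomially bounded operator need not be similar to a contraction \cite{Pi}, although a power bounded weighted shift always is \cite{Sh}. In several variables contractivity is not enough. Weighted shifts that are both row and column contractions may violate von Neumann's inequality on the Euclidean ball \cite{KuM2}. Finding conditions that yield dilations over domains of higher rank is singled out as a hard problem in \cite{Sa}.

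The basic examples are the tuples $\bM^{(\nu)}$ on the spaces $\cH_\nu$ with kernel $\Delta(z,w)^{-\nu}$, $\nu>(r-1)a/2$. Here $\Delta$ is the Jordan triple determinant and $a$ is the characteristic multiplicity. The Hardy space of $S$ corresponds to $\nu=d/r$. Bagchi and Misra \cite{BM} for the matrix balls, and Arazy and Zhang \cite{AZ} in general, proved that $\bM^{(\nu)}$ is subnormal exactly when
\begin{equation}\label{sub}
\nu\in\Big\{\frac dr+\frac{ja}2:0\leq j\leq r-1\Big\}\cup\Big(\frac dr+\frac{(r-1)a}2,\infty\Big).
\end{equation}
For these parameters von Neumann's inequality is immediate. Bagchi and Misra asked for which $\nu$ the tuple is polynomially bounded, and left the question open on $r-1$ intervals. Arazy and Zhang settled the case of the Euclidean ball. In the gaps of the set \eqref{sub} there is no normal extension. There $\bM^{(\nu)}$ also fails the contractivity condition recently introduced by Kumar and Mal \cite{KuM1}. To the best of our knowledge, the question has remained open in these gaps. The paper is organized as follows.

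In Section 2, we answer it for every $\Omega$. The tuple $\bM^{(\nu)}$ is polynomially bounded if and only if $\nu\geq d/r$, and then it has an explicit boundary dilation (Theorem \ref{BMthm}). The dilation exists for every tuple in $\mathcal A\mathbb K(\Omega)$ whose weights relative to the Hardy space decrease (Theorem \ref{layer}). The corresponding statement for weighted shifts over the polydisc is due to Hartz \cite{Ha}, who used a maximum principle. We instead write the inner product as an average of inner products of quotients of the Hardy space.

In Section 3, we treat the whole class $\mathcal A\mathbb K(\Omega)$ on the ball $\Omega_{p,q}$ of $p\times q$ matrices, $p\geq q$. A boundary dilation exists if and only if the operator matrix $[M_{ij}]$ is a contraction (Theorem \ref{nagy}). For $q=1$, such dilations are known from slice representations; see \cite{Sa,DGK}. We then show that Halmos's similarity problem has a positive answer in this class: every polynomially bounded member is similar to a member with a boundary dilation (Theorem \ref{halmos}).

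In Section 4, we turn to matrix valued kernels. We consider every kernel on $\Omega_{p,q}$ that is induced by an irreducible representation of the isotropy group. These give the basic homogeneous tuples of Kor\'anyi and Misra \cite{KM}. They are indexed by a real number $\nu$ and two partitions $\mu,\kappa$. A boundary dilation exists if and only if both $[M_{ij}]$ and $[M_{ji}]$ are contractions, if and only if
\[
\nu\geq\max\{p+\ell(\kappa),\,q+\ell(\mu)\},
\]
where $\ell$ counts non-zero parts (Theorem \ref{vector}). We also decide which of these tuples are subnormal (Theorem \ref{subnormal}). Sections 3 and 4 are confined to the matrix balls, and we do not classify arbitrary members of $\mathcal A_n\mathbb K(\Omega)$.

\section{Decomposition of an invariant inner product}

Let $\cP$ be the space of polynomials on $\mathbb C^d$. Under $\mathbb K$ it is the direct sum of inequivalent irreducible subspaces $\cP_{\us}$, indexed by the signatures $\us=(s_1\geq\cdots\geq s_r\geq0)$. The members of $\cP_{\us}$ are homogeneous of degree $|\us|=s_1+\cdots+s_r$. We write $f_{\us}$ for the component of $f$ in $\cP_{\us}$, and $\us\subseteq\ut$ if $s_j\leq t_j$ for all $j$. Let $\varepsilon_1,\varepsilon_2,\ldots$ be the standard unit tuples. Let $\|\cdot\|_2$ be the norm of $L^2(S)$ for the invariant probability measure.

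We need two known facts. The first is due to Upmeier \cite{Up}:
\begin{equation}\label{pieri}
z_i\,\cP_{\us}\subseteq\bigoplus_j\cP_{\us+\varepsilon_j},\qquad 1\leq i\leq d,
\end{equation}
where the sum is over those $j$ for which $\us+\varepsilon_j$ is a signature. The second is due to Faraut and Kor\'anyi \cite{FK}. For $\nu>(r-1)a/2$, the polynomials form a dense subspace of $\cH_\nu$, and
\begin{equation}\label{FK}
\|f\|_\nu^2=\sum_{\us}\frac{(d/r)_{\us}}{(\nu)_{\us}}\|f_{\us}\|_2^2,\qquad
(\nu)_{\us}:=\prod_{j=1}^r\prod_{k=0}^{s_j-1}\Big(\nu+k-\frac{(j-1)a}2\Big).
\end{equation}

For a family $\omega=(\omega_{\us})$ of positive numbers, let $\cH(\omega)$ be the completion of $\cP$ in the norm
\[
\|f\|_\omega^2=\sum_{\us}\omega_{\us}\|f_{\us}\|_2^2.
\]
By \cite[Theorem 2.3]{GKP}, every member of $\mathcal A\mathbb K(\Omega)$ is unitarily equivalent to $\bM$ on some $\cH(\omega)$. We call $\omega$ \emph{decreasing} if $\omega_{\ut}\leq\omega_{\us}$ whenever $\us\subseteq\ut$. It suffices to check this for $\ut=\us+\varepsilon_j$.

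\begin{theorem}\label{layer}
If $\omega$ is decreasing, then $\bM$ is bounded on $\cH(\omega)$ and has a boundary dilation.
\end{theorem}

\begin{proof}
For $0<x<\omega_0$ and $f\in\cP$, put
\[
\Pi_xf=\sum_{\us:\,\omega_{\us}>x}f_{\us}.
\]
The map $\Pi_x$ is an orthogonal projection of $\cP$ for the inner product of $L^2(S)$. Its kernel is the sum of the spaces $\cP_{\us}$ with $\omega_{\us}\leq x$. Since $\omega$ is decreasing, \eqref{pieri} shows that this kernel is an ideal. Hence
\begin{equation}\label{ideal}
\Pi_x(\phi f)=\Pi_x(\phi\,\Pi_xf),\qquad \phi,f\in\cP.
\end{equation}
The set of $x$ with $\omega_{\us}>x$ has length $\omega_{\us}$. Therefore
\begin{equation}\label{cake}
\inp fh_\omega=\int_0^{\omega_0}\inp{\Pi_xf}{\Pi_xh}_2\,dx,\qquad f,h\in\cP.
\end{equation}
Thus $(Wf)(\zeta,x):=(\Pi_xf)(\zeta)$ extends to an isometry of $\cH(\omega)$ into $L^2(S\times(0,\omega_0))$. Let $\boldsymbol N$ be multiplication by the coordinates of $\zeta$ on the latter space. By \eqref{ideal} and \eqref{cake},
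\[
\inp{\phi(\boldsymbol N)Wf}{Wh}
=\int_0^{\omega_0}\inp{\Pi_x(\phi\,\Pi_xf)}{\Pi_xh}_2\,dx
=\inp{\phi f}{h}_\omega .
\]
So multiplication by $\phi$ is the bounded operator $W^*\phi(\boldsymbol N)W$.
\end{proof}

For the converse in the case of $\cH_\nu$, we need polynomials that are nearly flat on $S$. The usual averaging argument provides them.

\begin{lemma}\label{flat}
For every signature $\us$ and every integer $k\geq1$, there is $f\in\cP_{\us}$ with $\|f\|_2=1$ and
\[
\|f\|_\infty^2\leq (k!)^{1/k}(k|\us|+1)^{d/k}.
\]
\end{lemma}

\begin{proof}
On a $\mathbb K$-invariant space of polynomials of dimension $D$, evaluation at a point of $S$ has norm $\sqrt D$ with respect to $\|\cdot\|_2$. Indeed, the square of this norm is constant on $S$ and has integral $D$.

Take $D=\dim\cP_{\us}$. For $\zeta\in S$, the average of $|f(\zeta)|^{2k}$ over the unit sphere of $\cP_{\us}$ is
\[
D^k\,\frac{k!\,(D-1)!}{(D+k-1)!}\leq k!.
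\]
So some unit vector $f$ satisfies $\|f^k\|_2^2\leq k!$. The homogeneous polynomials of degree $k|\us|$ form an invariant space of dimension at most $(k|\us|+1)^d$, and it contains $f^k$. Hence $\|f\|_\infty^{2k}\leq k!\,(k|\us|+1)^d$.
\end{proof}

\begin{theorem}\label{BMthm}
Let $\Omega$ be any irreducible bounded symmetric domain, and let $\nu>(r-1)a/2$. The following are equivalent.
\begin{enumerate}
\item $\nu$\,$\geq d/r$.
\item $\bM^{(\nu)}$ has a boundary dilation.
\item Every bounded matrix valued holomorphic function $\Phi$ on $\Omega$ is a multiplier of $\cH_\nu$, of norm $\|\Phi\|_\infty$.
\item Every function in $H^\infty(\Omega)$ is a multiplier of $\cH_\nu$.
\item $\bM^{(\nu)}$ is polynomially bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{FK}, $\cH_\nu=\cH(\omega)$, where $\omega_0=1$ and
\[
\frac{\omega_{\us+\varepsilon_j}}{\omega_{\us}}=\frac{d/r+s_j-(j-1)a/2}{\nu+s_j-(j-1)a/2}.
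\]
If $\nu\geq d/r$, these ratios are at most $1$. So (1) implies (2) by Theorem \ref{layer}.

Assume (2), and let $\|\Phi\|_\infty=1$. For $0<\rho<1$, the function $\Phi(\rho z)$ is a uniform limit of polynomials on $\overline\Omega$, hence a contractive multiplier. Letting $\rho\to1$, we see that $(I-\Phi(z)\Phi(w)^*)\Delta(z,w)^{-\nu}$ is a pointwise limit of non-negative definite kernels. So $\Phi$ is a contractive multiplier. A multiplier norm is never smaller than the supremum norm, and (3) follows.

Clearly (3) implies (4), and (4) implies (5) by the closed graph theorem.

Assume (5), with constant $C$. Applying multiplication operators to the function $1$ gives $\|f\|_\nu\leq C\|f\|_\infty$ for all $f\in\cP$. Taking $\us=(m,0,\ldots,0)$ in Lemma \ref{flat}, we obtain
\[
\prod_{i=0}^{m-1}\frac{d/r+i}{\nu+i}\leq C^2(k!)^{1/k}(km+1)^{d/k}.
\]
As $m\to\infty$, the left side is comparable to $m^{d/r-\nu}$. Hence $d/r-\nu\leq d/k$ for every $k$, which gives (1).
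\end{proof}

\begin{rem}
Arazy and Engli\v s \cite{AE} characterize the commuting tuples $\bT$ for which $\bT^*$ is the restriction of $(\bM^{(\nu)}\otimes I)^*$ to an invariant subspace. For such a tuple, $\phi(\bT)$ is a compression of $\phi(\bM^{(\nu)})\otimes I$. So Theorem \ref{BMthm} gives a dilation theorem for tuples without any symmetry: all the tuples in this class have boundary dilations if and only if $\nu\geq d/r$.
\end{rem}

\section{$\mathbb K$-homogeneous tuples on the matrix ball}

In this section $\Omega=\Omega_{p,q}$ is the open unit ball of the $p\times q$ matrices in the operator norm, with $p\geq q$. Here $r=q$, $a=2$, $d/r=p$ and $\Delta(z,w)=\det(I-zw^*)$. The boundary $S$ consists of the isometries $\mathbb C^q\to\mathbb C^p$. The group $\mathbb K$ acts through left and right multiplication by $\mathcal U(p)$ and $\mathcal U(q)$. We write $M_{ij}$ for multiplication by $z_{ij}$.

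We use standard facts on representations of unitary groups, for which we refer to \cite{GW}. The space $\cP_{\us}$ is the full isotypic component of $\cP$ labelled by $\us$, for either one of the two groups. In particular, it contains the entries of $z\mapsto z^{\otimes n}x$, whenever $x$ lies in an irreducible subspace of $(\mathbb C^q)^{\otimes n}$ of highest weight $\us$. By Pieri's rule, the representation of highest weight $\ut$ occurs in the tensor product of the one of highest weight $\us$ with $(\mathbb C^q)^{\otimes(|\ut|-|\us|)}$, whenever $\us\subseteq\ut$.

Throughout the section, $\omega$ is any positive family for which $\bM$ is bounded on $\cH(\omega)$.

\subsection{Existence of a dilation}

\begin{lemma}\label{test}
Let $\us\subseteq\ut$, $n=|\us|$ and $m=|\ut|-|\us|$. Put $\Phi(z)=I\otimes z^{\otimes m}$, where $I$ is the identity on $(\mathbb C^p)^{\otimes n}$. Then $\|\Phi(\bM)\|^2\geq\omega_{\ut}/\omega_{\us}$.
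\end{lemma}

\begin{proof}
Choose an irreducible subspace $E\subseteq(\mathbb C^q)^{\otimes n}$ of highest weight $\us$. Choose a unit vector $x$ in an irreducible subspace of $E\otimes(\mathbb C^q)^{\otimes m}$ of highest weight $\ut$. Set $f(z)=(z^{\otimes n}\otimes I)x$. The entries of $f$ lie in $\cP_{\us}$, while those of $\Phi(z)f(z)=z^{\otimes(n+m)}x$ lie in $\cP_{\ut}$. If $z$ is an isometry, both $f(z)$ and $\Phi(z)f(z)$ are unit vectors. Hence $\|f\|_\omega^2=\omega_{\us}$ and $\|\Phi f\|_\omega^2=\omega_{\ut}$.
\end{proof}

\begin{theorem}\label{nagy}
For the tuple $\bM$ on $\cH(\omega)$, the following are equivalent.
\begin{enumerate}
\item The operator matrix $[M_{ij}]:\cH(\omega)^q\to\cH(\omega)^p$ is a contraction.
\item The family $\omega$ is decreasing.
\item $\bM$ has a boundary dilation.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{test} with $m=1$ shows that (1) implies (2). Theorem \ref{layer} shows that (2) implies (3). Since $\|z\|\leq1$ on $S$, (3) implies (1).
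\end{proof}

\subsection{Polynomial boundedness and similarity}

To use scalar polynomials only, we need a substitute for Lemma \ref{test}. It rests on a theorem of Ryll and Wojtaszczyk \cite{RW}: for every $m$, there is a homogeneous polynomial $\psi$ of degree $m$ on $\mathbb C^p$ such that
\begin{equation}\label{RW}
\sup_{\|\zeta\|\leq1}|\psi(\zeta)|\leq1,\qquad \int_{\|\zeta\|=1}|\psi(\zeta)|^2\,d\sigma(\zeta)\geq4^{-p}.
\end{equation}
Here $\sigma$ is the normalized surface measure.

We pad signatures with zeros to length $p$. Let $(\pi_{\us},V_{\us})$ be the irreducible representation of $\mathcal U(p)$ with highest weight $\us$. Let $D_{\us}$ be its dimension and $v_{\us}$ a unit highest weight vector. Write $V_m$ for the $m$th symmetric power of $\mathbb C^p$, and $D_m$ for its dimension. Let $e_1,\ldots,e_p$ be the standard basis of $\mathbb C^p$.

Fix $j\leq q$ and $m\geq1$, and suppose that both $\us$ and $\ut=\us+m\varepsilon_j$ are signatures. By Pieri's rule, $V_{\us}\otimes V_m$ contains $V_{\ut}$ exactly once. Let $Q$ be the orthogonal projection onto this copy. With $l_i=s_i-i$, put
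\[
\rho_+=\prod_{i<j}\frac{l_i-l_j-m}{l_i-l_j},\qquad
\rho_-=\prod_{j<i\leq p}\frac{l_j-l_i}{l_j-l_i+m}.
\]
Weyl's dimension formula gives
\begin{equation}\label{weyl}
\rho_+D_{\us}=\rho_-D_{\ut}.
\end{equation}

\begin{lemma}\label{CG}
We have $\|Q(v_{\us}\otimes e_j^{\otimes m})\|^2=\rho_+$.
\end{lemma}

\begin{proof}
The vector $v_{\us}\otimes e_j^{\otimes m}$ has weight $\ut$. So its projection is a multiple of $v_{\ut}$, and we must compute $|\inp{v_{\us}\otimes e_j^{\otimes m}}{v_{\ut}}|^2$.

Let $V'$ and $V''$ be the irreducible $\mathcal U(j)$-modules generated by $v_{\us}$ and $v_{\ut}$. Let $Y\subseteq V_m$ be the $m$th symmetric power of $\mathbb C^j$. The sum of the first $j$ coordinates of a weight is at most $s_1+\cdots+s_j$ in $V_{\us}$, and at most $m$ in $V_m$. If two such weights add up to $\ut$, both bounds are attained. The second weight then belongs to $Y$. The first agrees with $\us$ in its last $p-j$ coordinates, so its weight space lies in $V'$. Hence $V''\subseteq V'\otimes Y$.

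Let $\overline Y$ be the conjugate module. Define a $\mathcal U(j)$-intertwiner $\iota:V'\to V''\otimes\overline Y$ by
\[
\inp{\iota x}{y\otimes\bar\eta}=\inp{x\otimes\eta}{y}.
\]
Its squared Hilbert--Schmidt norm is $\dim V''$. By Schur's lemma, $\iota$ is $(\dim V''/\dim V')^{1/2}$ times an isometry.

Now $e_j^{\otimes m}$ is a lowest weight vector of $Y$. So the highest weight of $V''\otimes\overline Y$ is $(s_1,\ldots,s_j)$, and its weight space is spanned by $v_{\ut}\otimes\overline{e_j^{\otimes m}}$. Therefore $\iota v_{\us}$ is a multiple of this vector. The required number is thus $\dim V''/\dim V'$, which equals $\rho_+$ by the dimension formula for $\mathcal U(j)$.
\end{proof}

\begin{prop}\label{step}
Suppose that $\overline\Omega$ is a $C$-spectral set for $\bM$ on $\cH(\omega)$. For $\ut=\us+m\varepsilon_j$ as above,
\[
\max\{\rho_+,\rho_-\}\;\omega_{\ut}\leq4^pC^2\,\omega_{\us}.
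\]
\end{prop}

\begin{proof}
Identify $L^2(S)$ with the functions in $L^2(\mathcal U(p))$ that depend only on the first $q$ columns. The vector $v_{\us}$ can be realized in an irreducible subspace of $(\mathbb C^q)^{\otimes|\us|}$ of highest weight $\us$. So the functions
\[
f_\xi(u)=\inp{\pi_{\us}(u)v_{\us}}{\xi},\qquad \xi\in V_{\us},
\]
form a subspace $L_{\us}\subseteq\cP_{\us}$ of dimension $D_{\us}$. Define $L_{\ut}\subseteq\cP_{\ut}$ in the same way.

Take $\psi$ as in \eqref{RW}, and put $\phi(z)=\psi(ze_j)$. Then $\|\phi\|_\infty\leq1$ and $\|\phi\|_2^2\geq4^{-p}$. Moreover, $\phi(u)=\inp{u^{\otimes m}e_j^{\otimes m}}{\eta}$ for some $\eta\in V_m$. The Schur orthogonality relations give $\|\phi\|_2^2=\|\eta\|^2/D_m$.

The component of $\phi f_\xi$ in $\cP_{\ut}$ is
\[
(\phi f_\xi)_{\ut}(u)=\inp{\pi_{\ut}(u)Q(v_{\us}\otimes e_j^{\otimes m})}{Q(\xi\otimes\eta)}.
\]
It lies in $L_{\ut}$, so $f\mapsto(\phi f)_{\ut}$ is a linear map $R:L_{\us}\to L_{\ut}$. By Lemma \ref{CG},
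\[
\|Rf_\xi\|_2^2=\rho_+\|Q(\xi\otimes\eta)\|^2/D_{\ut}.
\]
Let $(\xi_i)$ be an orthonormal basis of $V_{\us}$, so that $(\sqrt{D_{\us}}\,f_{\xi_i})$ is one of $L_{\us}$. The partial trace of $Q$ over $V_{\us}$ commutes with $\mathcal U(p)$, and hence equals $(D_{\ut}/D_m)I$. Therefore
\[
\|R\|_{\rm HS}^2=\frac{\rho_+D_{\us}}{D_{\ut}}\sum_i\|Q(\xi_i\otimes\eta)\|^2=\rho_+D_{\us}\|\phi\|_2^2.
\]
The rank of $R$ is at most $\min\{D_{\us},D_{\ut}\}$. Using \eqref{weyl}, we find $f\in\cP_{\us}$ with $\|f\|_2=1$ and
\[
\|(\phi f)_{\ut}\|_2^2\geq4^{-p}\max\{\rho_+,\rho_-\}.
\]
Finally, $\omega_{\ut}\|(\phi f)_{\ut}\|_2^2\leq\|\phi f\|_\omega^2\leq C^2\omega_{\us}$.
\end{proof}

\begin{theorem}\label{halmos}
For the tuple $\bM$ on $\cH(\omega)$, the following are equivalent.
\begin{enumerate}
\item $\bM$ is polynomially bounded.
\item $\bM$ is completely polynomially bounded.
\item $\beta(\omega):=\sup_{\us\subseteq\ut}(\omega_{\ut}/\omega_{\us})^{1/2}<\infty$.
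\item $\bM$ is similar to the multiplication tuple on some $\cH(\omega')$ that has a boundary dilation.
\end{enumerate}
The least constant for which $\overline\Omega$ is a complete spectral set is exactly $\beta(\omega)$. If $\overline\Omega$ is a $C$-spectral set, then $\beta(\omega)\leq(8^pC^2)^q$.
\end{theorem}

\begin{proof}
Assume (3), and put $\omega'_{\us}=\sup_{\ut\supseteq\us}\omega_{\ut}$. Then $\omega'$ is decreasing and $\omega\leq\omega'\leq\beta(\omega)^2\omega$. By Theorem \ref{layer}, we obtain (4), and also (2) with constant $\beta(\omega)$. Lemma \ref{test} shows that no smaller constant is possible. Clearly (4) implies (2), and (2) implies (1).

Assume (1), with constant $C\geq1$, and let $\us\subseteq\ut$. We pass from $\us$ to $\ut$ by raising the first row from $s_1$ to $t_1$, then the second row from $s_2$ to $t_2$, and so on. We raise row $j$ in two moves, first by $m_1=\lfloor(t_j-s_j)/2\rfloor$ and then by $m_2=\lceil(t_j-s_j)/2\rceil$. Moves of length zero are omitted. All the intermediate tuples are signatures.

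At the start of the first move, the rows $i<j$ have length $t_i\geq t_j$. So $l_i-l_j>2m_1$ for $i<j$, and $\rho_+\geq2^{-p}$ for this move. At the start of the second move, $l_j-l_i\geq m_1+1\geq m_2$ for $i>j$. So $\rho_-\geq2^{-p}$ for this move.

By Proposition \ref{step}, each move multiplies the weight by at most $8^pC^2$. There are at most $2q$ moves, and hence $\omega_{\ut}\leq(8^pC^2)^{2q}\omega_{\us}$. This proves (3), with the stated bound.
\end{proof}

\section{Matrix valued homogeneous kernels}

We now allow $p,q\geq1$ in either order, and write $\dagger$ for the transpose. Let $\mu$ and $\kappa$ be partitions with $\ell(\mu)<p$ and $\ell(\kappa)<q$. Let $\pi_\mu$ and $\pi_\kappa$ be the corresponding polynomial representations of $GL_p(\mathbb C)$ and $GL_q(\mathbb C)$, on spaces $V_\mu$ and $V_\kappa$ with unitarily invariant inner products. For $\nu\in\mathbb R$, define
\begin{equation}\label{kernel}
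K^{\nu,\mu,\kappa}(z,w)=\det(I-zw^*)^{-\nu}\;\pi_\mu(I-\bar wz^\dagger)^{-1}\otimes\pi_\kappa(I-w^*z)^{-1}.
\end{equation}
The triples $(\nu,\mu,\kappa)$ parametrize the irreducible unitary representations of the universal cover of $S(\mathcal U(p)\times\mathcal U(q))$. The non-negative definite kernels among \eqref{kernel} are those of the unitary highest weight representations of the universal cover of $SU(p,q)$. Their multiplication tuples, when bounded, are the basic homogeneous tuples of \cite{KM}. Set
\[
\nu_0=\max\{p+\ell(\kappa),\,q+\ell(\mu)\}.
\]

\subsection{Realization in a scalar space}

It is a familiar idea in the study of branching laws that vector valued holomorphic representations appear in the normal Taylor expansion of scalar ones; see \cite{JV}. We need a version that respects multiplication, and that uses a larger domain of exactly the right size. Let $\widetilde\Omega$ be the ball of matrices of size $(p+\ell(\kappa))\times(q+\ell(\mu))$, written in blocks as
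\[
\tilde z=\begin{pmatrix}z&x\\y&u\end{pmatrix},\qquad z\in\Omega_{p,q}.
\]
The Hardy space of $\widetilde\Omega$ has parameter $\nu_0$.

\begin{prop}\label{realize}
Let $\nu\geq\nu_0$. Then $K=K^{\nu,\mu,\kappa}$ is non-negative definite, and its Hilbert space $\cH_K$ contains all $V_\mu\otimes V_\kappa$-valued polynomials. The tuple $\bM$ on $\cH_K$ is unitarily equivalent to multiplication by the entries of the block $z$ on a closed invariant subspace of $\cH_\nu(\widetilde\Omega)$.
\end{prop}

\begin{proof}
For $X\in GL_p(\mathbb C)$, $Y\in GL_q(\mathbb C)$ and a polynomial $v(x,y)$, put
\[
(\tau(X,Y)v)(x,y)=v(Xx,yY).
\]
The block $x$ has $\ell(\mu)$ columns and the block $y$ has $\ell(\kappa)$ rows. By $(GL,GL)$ duality \cite{GW}, there is a space $V$ of such polynomials on which $\tau(X,Y)$ acts as $\pi_\mu(X^\dagger)\otimes\pi_\kappa(Y)$. We identify $V$ with $V_\mu\otimes V_\kappa$, and note that
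\[
\tau(X,Y)\,\tau(X,Y)^*=\tau(X^*X,YY^*).
\]

Let $\mathcal N$ consist of those $f\in\cH_\nu(\widetilde\Omega)$ that have the form
\[
f(\tilde z)=F(z)(x,y),\qquad F:\Omega_{p,q}\to V\text{ holomorphic}.
\]
The value $F(z)$ is read off from finitely many derivatives of $f$ at the point with $x=y=u=0$. So $\mathcal N$ is closed, and we may regard it as a Hilbert space of $V$-valued holomorphic functions $F$ with a reproducing kernel $L$. It contains all $V$-valued polynomials, and it is invariant under multiplication by the entries of $z$. It remains to show that $L$ is a positive multiple of $K$.

Let $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in U(p,q)$ act by $gz=(Az+B)(Cz+D)^{-1}$. Extend $g$ to $\widetilde\Omega$ by replacing $A,B,C,D$ with $A\oplus I$, $B\oplus0$, $C\oplus0$, $D\oplus I$. Block multiplication gives
\[
g\tilde z=\begin{pmatrix}gz&Xx\\yY&u-yYCx\end{pmatrix},\qquad X=A-(gz)C,\quad Y=(Cz+D)^{-1}.
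\]
By the transformation rule for $\det(I-\tilde z\tilde w^*)$, the map
\[
f\mapsto\det(Cz+D)^{-\nu}f(g\tilde z)
\]
is unitary on $\cH_\nu(\widetilde\Omega)$, for any holomorphic branch of the power. Functions in $\mathcal N$ do not depend on $u$. So this map and its inverse preserve $\mathcal N$. On $\mathcal N$ it is given by
\[
F\mapsto J(z)F(gz),\qquad J(z)=\det(Cz+D)^{-\nu}\,\tau(X,Y).
\]
Consequently,
\begin{equation}\label{cov}
L(z,z)=J(z)\,L(gz,gz)\,J(z)^*.
\end{equation}
Taking $z=0$ and $g$ block diagonal, Schur's lemma gives $L(0,0)=cI$. Since $\mathcal N$ contains the constants, $c>0$.

For arbitrary $z$, choose $g$ with $gz=0$. Then $X=A$ and $B=-Az$. The identities
\[
AA^*-BB^*=I,\qquad (Cz+D)^*(Cz+D)-(Az+B)^*(Az+B)=I-z^*z
\]
give $X^*X=(I-zz^*)^{-1}$ and $YY^*=(I-z^*z)^{-1}$. Hence \eqref{cov} reads $L(z,z)=cK(z,z)$. Polarization gives $L=cK$.
\end{proof}

\subsection{Classification}

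\begin{theorem}\label{vector}
For $K=K^{\nu,\mu,\kappa}$, the following are equivalent.
\begin{enumerate}
\item $K$ is non-negative definite, and $\bM$ is bounded on $\cH_K$ and has a boundary dilation.
\item $K$ is non-negative definite, and both $[M_{ij}]$ and $[M_{ji}]$ are contractions.
\item $\nu\geq\max\{p+\ell(\kappa),\,q+\ell(\mu)\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (3). A matrix polynomial in the block $z$ has the same supremum on $\widetilde\Omega$ as on $\Omega_{p,q}$. By Theorem \ref{BMthm} for $\widetilde\Omega$ and Proposition \ref{realize}, $\overline\Omega_{p,q}$ is a complete $1$-spectral set for $\bM$. Arveson's theorem gives (1). Clearly (1) implies (2).

Assume (2). Since $z$ is a contractive multiplier, the kernel $(I_p-zw^*)\otimes K(z,w)$ is non-negative definite. This kernel is obtained from \eqref{kernel} by replacing $\pi_\mu$ with the representation
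\[
\varrho(X)=(X^\dagger)^{-1}\otimes\pi_\mu(X).
\]
Its Taylor terms that are linear in both $z$ and $\bar w$ are
\[
\nu\operatorname{tr}(zw^*)+d\varrho(\bar wz^\dagger)+d\pi_\kappa(w^*z).
\]
The block matrix of their coefficients must be non-negative. In terms of matrix units, this says that
\begin{equation}\label{first}
\nu I+G_\varrho\otimes I+I\otimes G_{\pi_\kappa}\geq0,\qquad G_\pi:=\sum_{i,j}E_{ij}\otimes d\pi(E_{ji}).
\end{equation}
Here $G_\varrho$ acts on the tensor product of $\mathbb C^p$ with the space of $\varrho$, and $G_{\pi_\kappa}$ acts on $\mathbb C^q\otimes V_\kappa$.

On the representation of $GL_n$ with highest weight $\lambda$, the Casimir element $\sum E_{ij}E_{ji}$ acts by $\sum_i\lambda_i(\lambda_i+n+1-2i)$. The operator $2G_{\pi_\lambda}$ is the Casimir element of $\mathbb C^n\otimes V_\lambda$ minus those of the two factors. So whenever $\lambda+\varepsilon_j$ is dominant, $G_{\pi_\lambda}$ has the eigenvalue $\lambda_j+1-j$, on the component of that highest weight.

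The representation $\varrho$ contains the highest weight $\lambda=\mu-\varepsilon_p$, and $\lambda_p=-1$. Taking $j=p$ shows that $-p$ is an eigenvalue of $G_\varrho$. Taking $\lambda=\kappa$ and $j=\ell(\kappa)+1$ shows that $-\ell(\kappa)$ is an eigenvalue of $G_{\pi_\kappa}$. Now \eqref{first} gives $\nu\geq p+\ell(\kappa)$.

The substitution $z\mapsto z^\dagger$ interchanges $(p,\mu)$ and $(q,\kappa)$ in \eqref{kernel}. So the contractivity of $[M_{ji}]$ gives $\nu\geq q+\ell(\mu)$.
\end{proof}

\subsection{Subnormality}

A subnormal tuple with normal spectrum in $\overline\Omega$ has $\overline\Omega$ as a complete $1$-spectral set. By Theorem \ref{vector}, this can happen only for $\nu\geq\nu_0$. We show next that, within this range, the gaps of \eqref{sub} persist.

We use Harish-Chandra's results on the holomorphic discrete series \cite{HC}, in the following form. Put
\[
\delta(\nu,\mu,\kappa)=\prod_{i=1}^p\prod_{k=1}^q(\nu+\mu_i+\kappa_k-i-k+1).
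\]
There is an invariant measure $dm$ on $\Omega_{p,q}$ such that, for all $\nu>p+q-1$ and all partitions $\mu,\kappa$ with at most $p$ and $q$ parts, the norm of $\cH_K$ is given by
\begin{equation}\label{HC}
\|F\|^2=\delta(\nu,\mu,\kappa)\int_{\Omega_{p,q}}\inp{K(z,z)^{-1}F(z)}{F(z)}\,dm(z).
\end{equation}
A constant function has the same norm in $\cH_K$ as in $V_\mu\otimes V_\kappa$. The ``if'' part of the next theorem is closely related to Inoue's realization \cite{In} of highest weight modules on boundary orbits.

\begin{theorem}\label{subnormal}
Let $\nu\geq\nu_0$ and $K=K^{\nu,\mu,\kappa}$. The tuple $\bM$ on $\cH_K$ is subnormal if and only if $\nu$ is an integer or $\nu>p+q-1$.
\end{theorem}

\begin{proof}
If $\nu>p+q-1$, then $\bM$ is subnormal by \eqref{HC}. If $\nu$ is an integer, it belongs to the set \eqref{sub} for $\widetilde\Omega$, and Proposition \ref{realize} shows that $\bM$ is subnormal.

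Suppose now that $\nu<p+q-1$ is not an integer. Write $\ell=\ell(\kappa)$. Since $\nu\geq p+\ell$, there is an integer $j$ with
\[
2\leq j\leq q-\ell,\qquad p+\ell+j-2<\nu<p+\ell+j-1.
\]
Let $\kappa'=\kappa+\varepsilon_{\ell+1}+\cdots+\varepsilon_{\ell+j}$. By Pieri's rule, we may choose a unit vector
\[
v\in V_\mu\otimes V_{\kappa'}\subseteq V_\mu\otimes V_\kappa\otimes\textstyle\bigwedge^j\mathbb C^q.
\]
Expand $h(z):=\bigwedge^j(I-z^*z)=\sum h_{\alpha\beta}z^\alpha\bar z^\beta$. Regard $v$ as a constant function in $\cH_K\otimes\bigwedge^j\mathbb C^q$, and set
\[
H(\nu)=\sum_{\alpha,\beta}\inp{(\bM^\alpha\otimes h_{\alpha\beta})v}{(\bM^\beta\otimes I)v}.
\]

Suppose that $\bM$ is subnormal. Its minimal normal extension $\boldsymbol N$ satisfies $\|\phi(\boldsymbol N)\|=\|\phi(\bM)\|\leq\|\phi\|_\infty$ for all polynomials $\phi$. Since $\overline\Omega_{p,q}$ is convex, it contains the spectrum of $\boldsymbol N$. As $h\geq0$ on $\overline\Omega_{p,q}$, the spectral theorem gives $H(\nu)\geq0$.

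We compute $H$ as a function on $[\nu_0,\infty)$. Homogeneous polynomials of different degrees are orthogonal in $\cH_K$. In each degree, the Gram matrix of the monomials is the inverse of the corresponding block of Taylor coefficients of $K$. These coefficients are polynomials in $\nu$. So $H$ is rational, with no poles on $[\nu_0,\infty)$.

The restriction of $K(z,z)^{-1}\otimes h(z)$ to $V_\mu\otimes V_{\kappa'}$ is $K^{\nu,\mu,\kappa'}(z,z)^{-1}$. For $\nu>p+q-1$, two applications of \eqref{HC} therefore give
\[
H(\nu)=\frac{\delta(\nu,\mu,\kappa)}{\delta(\nu,\mu,\kappa')}
=\prod_{i=1}^p\frac{\nu+\mu_i-i-\ell-j+1}{\nu+\mu_i-i-\ell+1}.
\]
By rationality, the last expression equals $H(\nu)$ for all $\nu\geq\nu_0$. At the given $\nu$, all the denominators are positive, and so are the numerators with $i<p$. Since $\mu_p=0$, the numerator with $i=p$ is negative. Thus $H(\nu)<0$, a contradiction.
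\end{proof}

\subsection{Examples}

On the Euclidean ball in $\mathbb C^d$, $d\geq2$, the kernel $B^{(t)}$ of \cite[Section 3.3]{GKMP} is a positive multiple of $K^{\nu,(1),0}$, with $p=d$, $q=1$ and $\nu=t(d+1)+1$. It is shown there to be non-negative definite exactly for $t\geq0$. By Theorem \ref{vector}, its multiplication tuple has a boundary dilation exactly for $t\geq(d-1)/(d+1)$.

For $p,q\geq2$, the quasi-invariant kernel $k^2\,\partial\bar\partial\log k$ built from $k=\Delta^{-\lambda}$, $\lambda>0$, is $\lambda K^{2\lambda,(1),(1)}$. So its multiplication tuple has a boundary dilation exactly when $2\lambda\geq\max\{p,q\}+1$. On $\Omega_{3,3}$ with $4<2\lambda<5$, we obtain homogeneous tuples of rank $9$ that have boundary dilations but are not subnormal.

\medskip
Two questions are left open. (a) Does Theorem \ref{halmos} hold on every bounded symmetric domain? Our proof uses the polynomials \eqref{RW} and the structure of $\mathcal U(p)$. (b) For which of the non-scalar kernels \eqref{kernel} with $\nu<\nu_0$ is $\bM$ polynomially bounded? Theorem \ref{vector} shows only that these tuples have no boundary dilation.

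\end{document}
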